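\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimF}{\dim_{\mathsf{f}}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\sphere}{\mathsf{sphere}}
\newcommand{\origin}{\mathbf{o}}

\title{Exact TSP on fractal pointsets without balanced separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidiropoulos and Sridhar proved that Euclidean TSP on $n$ points of fractal dimension $\delta$ can be solved exactly in time $n^{O(n^{1-1/\delta})}$, $n^{O(\log^2 n)}$ or $n^{O(\log n)}$, according as $\delta>1$, $\delta=1$ or $\delta<1$.
We give a short self-contained proof that uses no separator theorem.
The pointset is split repeatedly by axis-parallel hyperplanes, with no regard for balance.
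Few edges of an optimal tour leave any part, because each part is a box and a box has only $2d$ sides.
A dynamic program over boxes then finds the tour.
The proof improves the last two running times to $n^{O(\log n)}$ and $n^{O(1)}$.
We also give short proofs of their sphere separator theorem and of their theorem on spanners of small pathwidth.
\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) on $n$ points in $\R^d$ can be solved exactly in time $n^{O(n^{1-1/d})}$ \cite{SW}.
Sidiropoulos and Sridhar \cite{SS} showed that the ambient dimension $d$ in this bound can be replaced by the fractal dimension of the input.
This note gives a simpler proof of their theorem.

\subsection{Definition of fractal dimension}

A set is an \emph{$\eps$-packing} if its points are pairwise at distance at least $\eps$.
Fix $d\geq 2$ and $\delta\in(0,d]$.
The hypothesis $\dimF(P)=\delta$ on a pointset $P\subset\R^d$ provides a constant $K\geq 1$ such that
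\begin{equation}\label{eq:dim}
|N\cap\ball(x,r)|\leq K(r/\eps)^\delta
\qquad\text{for all $\eps$-packings $N\subseteq P$, all $x\in\R^d$ and all $r\geq 2\eps$.}
\end{equation}
As in \cite{SS}, $P$ ranges over a family of pointsets that share $K$ and $\delta$.\footnote{In \cite{SS}, $\dimF$ is defined as the infimum of the admissible exponents, and the proofs apply \eqref{eq:dim} with that exponent. We follow this convention. If the infimum is not attained, their arguments and ours apply with any larger exponent. Stating \eqref{eq:dim} for nets, as they do, makes no difference, since every packing extends to a net.}
Condition \eqref{eq:dim} is invariant under scaling and translation.

\subsection{Why another proof?}

The proof in \cite{SS} starts with a balanced separator theorem for thick families of balls.
This requires a smallest ball containing a constant fraction of the input, a random radius, and a sum over scales.
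Two lemmas of Smith and Wormald \cite{SW} transfer it to tours, one for short edges and one for long edges.
The algorithm then enumerates spheres and recurses, and each subproblem inherits boundary conditions from the spheres above it.

Balance is needed there to limit both the depth of the recursion and the boundary that accumulates along it.
With boxes, neither needs limiting.
There are at most $n^{2d}$ subsets cut out by boxes, however deep the recursion goes.
Moreover, a new cut \emph{replaces} one of the $2d$ sides of a box, so the boundary does not accumulate.
A cut therefore only has to leave one point on each side, and a random hyperplane will do.
The only fact about optimal tours that we use is that exchanging two edges does not shorten them.

\subsection{Our results}

All three ranges of $\delta$ are governed by one quantity,
\begin{equation}\label{eq:h}
h=\int_0^1\min\{n,s^{-\delta}\}\,ds\;\leq\;
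\left\{\begin{array}{ll}
\frac{\delta}{\delta-1}\,n^{1-1/\delta} & \text{ if } \delta>1\\[2pt]
1+\ln n & \text{ if } \delta=1\\[2pt]
\frac{1}{1-\delta} & \text{ if } \delta<1.
\end{array}\right.
\end{equation}
The bounds follow by splitting the integral at $s=n^{-1/\delta}$. Note that $h\geq1$.

\textbf{Exact algorithms.}
Our main result is a proof that TSP can be solved in time $n^{O(h)}$.
This is \cite[Theorem~5]{SS} when $\delta>1$, and it saves a factor of $\log n$ in the exponent when $\delta\leq1$.
In particular, TSP is solvable in polynomial time when $\delta<1$.

\textbf{Separators.}
Although we do not need it for TSP, we also prove the separator theorem \cite[Theorem~1]{SS}, with a bound that no longer depends on its parameter $\lambda$.
Here we keep the random sphere of the original proof.
What is simplified is the count, which reduces to the integral \eqref{eq:h}.

\textbf{Spanners and pathwidth.}
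The decomposition used for TSP also yields the $(1+\eps)$-spanners of linear size and pathwidth $O(h\log n)$ from \cite[Section~6]{SS}.

We do not revisit the results of \cite{SS} on Steiner trees, independent sets or approximation schemes.

\subsection{Related work}

Subexponential algorithms for TSP in the plane are due to Kann \cite{Kann} and to Hwang, Chang and Lee \cite{HCL}, and in $\R^d$ to Smith and Wormald \cite{SW}.
De Berg et al.\ \cite{dB} improved the running time to $2^{O(n^{1-1/d})}$, which beats our bound when $\delta=d$.
All of these algorithms rest on balanced separators.
The simplest treatment of separators in the fractal setting that we know is that of Le and Than \cite{LT}, who replace thickness by a condition on long edges and apply it to greedy spanners.
Like \cite{SS}, they combine Har-Peled's random sphere \cite{HP} with a sum over scales.
See \cite{HP26} for a recent use of that sphere.
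Lower bounds in terms of fractal dimension appear in \cite{SSS}.
Those on running time assume the Exponential Time Hypothesis, whose refutation has recently been announced (see \cite{AMNW}), and we make no claim of optimality.

Our ingredients are borrowed.
Dynamic programming over rectangles with few crossings per side comes from the approximation schemes of Arora \cite{Arora} and Mitchell \cite{Mitchell}.
They modify the tour to obtain few crossings, whereas we leave it unchanged.
Cutting a long side of a bounding box is familiar from fair split trees \cite{CK}.
The gap property is due to Chandra et al.\ \cite{CDNS}, and its use for $2$-optimal tours to Chandra, Karloff and Tovey \cite{CKT}; see also \cite{Smid}.
Our spanner is a version of the gap-greedy spanner of Arya and Smid \cite{AS}.
The contribution of this note is the observation that these tools give the exact algorithm directly.

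\subsection{Notation and definitions}

Balls are closed and $\|\cdot\|$ is the Euclidean norm.
Running times refer to the real RAM with square roots.

An \emph{arc} is an ordered pair $e=(u,u')$ of distinct points of $P$, with \emph{tail} $u$, \emph{head} $u'$ and length $\|e\|=\|u-u'\|$.
It \emph{leaves} a set $Q$ if $u\in Q$ and $u'\notin Q$.
Let $q\geq1$ and $0<\gamma\leq1/2$.
A set of arcs is \emph{$(q,\gamma)$-gapped} if it can be colored with $q$ colors so that any two distinct arcs $e,f$ of the same color have tails at distance at least $\gamma\min\{\|e\|,\|f\|\}$.

A \emph{box} is a product of $d$ open intervals $(\alpha_i,\beta_i)$, possibly unbounded.
Its $2d$ \emph{sides} are the sets $\{x:x_i>\alpha_i\}$ and $\{x:x_i<\beta_i\}$, whose intersection is the box.
A \emph{cell} is a nonempty intersection of $P$ with a box.
A \emph{cut tree} is a rooted binary tree of cells in which the root is $P$, the leaves are singletons, and every other node is the disjoint union of its two children.
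Its depth is unrestricted.

\subsection{Organization}

Section~\ref{sec:dec} constructs a cut tree for any gapped set of arcs, and Section~\ref{sec:tsp} uses it to solve TSP.
These two sections contain the whole proof of the main result.
Section~\ref{sec:sep} treats sphere separators and Section~\ref{sec:span} treats spanners.

\section{A decomposition theorem}\label{sec:dec}

In this section $P$ is a set of $n$ points satisfying \eqref{eq:dim}, $E$ is a $(q,\gamma)$-gapped set of arcs, and
\[
w=\sqrt d\,qK\gamma^{-\delta}h.
\]

\begin{lemma}\label{lem:cut}
Let $Q\subseteq P$ with $|Q|\geq2$.
There is a hyperplane $\{x:x_i=t\}$ that misses $P$, has points of $Q$ on both sides, and is crossed by at most $w$ arcs of $E$ with tail in $Q$.
\end{lemma}

\begin{proof}
Scale so that $\diam(Q)=1$, and let $E_Q$ be the set of arcs of $E$ with tail in $Q$.
For $s\in(0,1]$ let $m(s)$ be the number of arcs in $E_Q$ of length at least $s$.
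Within one color these arcs have distinct tails, which form a $\gamma s$-packing in a unit ball.
By \eqref{eq:dim},
\[
m(s)\leq q\min\{n,K(\gamma s)^{-\delta}\}\leq qK\gamma^{-\delta}\min\{n,s^{-\delta}\}.
\]
The projection of $Q$ to some axis $i$ spans an interval of length at least $1/\sqrt d$.
Choose $t$ uniformly from this interval.
An arc $e$ crosses the hyperplane with probability at most $\sqrt d\min\{1,\|e\|\}$.
So the expected number of crossing arcs in $E_Q$ is at most
\[
\sqrt d\sum_{e\in E_Q}\min\{1,\|e\|\}=\sqrt d\int_0^1m(s)\,ds\leq w.
\]
The other two requirements hold with probability one.
\end{proof}

\begin{theorem}\label{thm:dec}
There is a cut tree in which at most $2dw$ arcs of $E$ leave each node.
\end{theorem}

\begin{proof}
Call a box $b$ \emph{light} if, for each side $H$ of $b$, at most $w$ arcs of $E$ have tail in $b$ and head outside $H$.
At most $2dw$ arcs leave a light box, and the box $\R^d$ is light.

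Suppose that $b$ is light and $|P\cap b|\geq2$.
Cut $b$ in two by the hyperplane that Lemma~\ref{lem:cut} gives for $Q=P\cap b$.
Each part has one new side, for which the lemma gives the bound $w$.
Its other sides are sides of $b$, for which the count can only have dropped.
So both parts are light, and both contain points of $P$.
Start from $\R^d$ and repeat until every box contains a single point.
\end{proof}

\section{Exact algorithms}\label{sec:tsp}

We regard a tour as a directed cycle through $P$, and assume $n\geq3$.

\begin{lemma}\label{lem:gap}
The arcs of an optimal tour are $(2^d,1/4)$-gapped.
\end{lemma}

\begin{proof}
Color the arc $(u,u')$ by the set of coordinates in which $u'-u$ is negative.
Let $(u,u')$ and $(v,v')$ be distinct arcs of the same color.
Put $a=u'-u$ and $b=v'-v$, and assume $\|a\|\leq\|b\|$.
Since $\langle a,b\rangle\geq0$,
\[
\|a-b\|\leq\sqrt{\|a\|^2+\|b\|^2}\leq\|b\|+\|a\|/2.
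\]
Reversing the part of the tour from $u'$ to $v$ replaces the two arcs by $uv$ and $u'v'$.
This cannot shorten the tour, so
\[
\|a\|+\|b\|\leq\|u-v\|+\|u'-v'\|\leq2\|u-v\|+\|a-b\|\leq2\|u-v\|+\|b\|+\|a\|/2.
\]
Hence $\|u-v\|\geq\|a\|/4$.
\end{proof}

The cut tree of Theorem~\ref{thm:dec} depends on the tour, which we do not know.
The algorithm therefore tries all cells.

\begin{theorem}\label{thm:tsp}
Let $d\geq2$ and $\delta\in(0,d]$ be fixed, and let $P$ be a set of $n$ points in $\R^d$ with $\dimF(P)=\delta$.
An optimal TSP tour of $P$ can be computed deterministically in time
\[
n^{O(h)}=\left\{\begin{array}{ll}
n^{O(n^{1-1/\delta})} & \text{ if } \delta>1\\
n^{O(\log n)} & \text{ if } \delta=1\\
n^{O(1)} & \text{ if } \delta<1.
\end{array}\right.
\]
\end{theorem}

\begin{proof}
Let $k=\lceil 2dw\rceil$, where $w$ is taken with $q=2^d$ and $\gamma=1/4$.
Thus $k=2^{O(d)}Kh$.
A \emph{cover} of a cell $Q$ is a collection of directed paths, possibly single vertices, whose vertex sets partition $Q$.
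Its \emph{type} is the set of pairs (first vertex, last vertex) of its paths.

\emph{The algorithm.}
For each cell and each type with at most $k$ pairs, we store the shortest cover found so far.
A singleton has just one cover, which we store.
The other cells $Q$ are processed in order of cardinality.
We try every partition of $Q$ into two cells, every choice of a stored cover for each of them, and every set $F$ of at most $2k$ arcs.
If the union of the two covers and $F$ is a cover of $Q$ with at most $k$ paths, we update the table.
If it is a tour of $P$, we record it.
The output is the shortest tour recorded.

\emph{Running time.}
A cell is determined by the least and greatest value of each coordinate on it, so there are at most $n^{2d}$ cells, and they can be listed in time $n^{O(d)}$.
There are $n^{O(k)}$ types and $n^{O(k)}$ sets $F$.
The total time is $n^{O(d+k)}=n^{O(h)}$.

\emph{Correctness.}
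Let $T$ be an optimal tour.
By Lemma~\ref{lem:gap} and Theorem~\ref{thm:dec}, there is a cut tree in which at most $k$ arcs of $T$ leave each node.
For a node $Q\neq P$, the induced subgraph $T[Q]$ is a cover of $Q$.
It has at most $k$ paths, since each path ends at the tail of an arc leaving $Q$.
We claim that the table holds a cover of $Q$ that has the type of $T[Q]$ and is no longer.

This is clear at the leaves.
Let $Q$ be a node whose children $Q_1,Q_2$ satisfy the claim, and let $F$ consist of the arcs of $T$ between $Q_1$ and $Q_2$.
Each of them leaves $Q_1$ or $Q_2$, so $|F|\leq2k$.
Each runs from the last vertex of a path to the first vertex of a path, so the way in which $F$ joins up the paths of $T[Q_1]$ and $T[Q_2]$ depends only on their types.
Replace $T[Q_1]$ and $T[Q_2]$ by the stored covers of the same types.
The resulting union with $F$ is tried by the algorithm and is no longer than $T[Q]$.
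If $Q\neq P$ it is a cover of the type of $T[Q]$, which proves the claim.
If $Q=P$ it is a tour, so the output is optimal.
\end{proof}

\section{A separator theorem}\label{sec:sep}

Following \cite{SW}, a family of balls of positive radius is \emph{$(\lambda,\kappa)$-thick} if no point lies in more than $\kappa$ of its members whose diameters are within a factor $\lambda$ of one another.

\begin{theorem}\label{thm:sep}
Let $P\subset\R^d$ satisfy \eqref{eq:dim}.
Let $B$ be a $(\lambda,\kappa)$-thick family of $n$ balls, each meeting $P$, where $\lambda\geq2$.
There is a sphere $C$ with at most $(1-\frac1{9^d+1})n$ of the balls entirely inside it, and at most as many entirely outside it, such that the set
$A=\{b\in B:\diam(b)\leq\diam(C),\ b\cap C\neq\emptyset\}$ satisfies
\[
|A|\leq8K\kappa\,5^d3^\delta h.
\]
\end{theorem}

\begin{proof}
We choose the sphere as in \cite{HP,SS}.
Mark a point of $P$ in each ball of $B$, and count marks with multiplicity.
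Take a smallest ball containing at least $\mu=n/(9^d+1)$ marks.
If it is a single point, a tiny sphere around that point works, with $A=\emptyset$.
Otherwise normalize it to $\ball(\origin,1)$ and let $C=\sphere(\origin,t)$, with $t$ uniform in $[1,2]$.
At least $\mu$ balls are not outside $C$.
By the usual volume argument, $\ball(\origin,2)$ is covered by $9^d$ balls of radius $1/2$.
Each of these has fewer than $\mu$ marks, so at most $9^d\mu=n-\mu$ balls are inside $C$.

Every ball of $A$ has diameter at most $4$ and lies in $\ball(\origin,6)$.
For $s\in(0,1]$ let $m(s)$ be the number of balls of $B$ in $\ball(\origin,6)$ with diameter in $[4s,8s]$, and let $N$ be a maximal $2s$-packing among their marks.
These balls have radius at least $2s$, each lies in a ball of radius $10s$ centered in $N$, and they cover no point more than $\kappa$ times.
Comparing volumes and using \eqref{eq:dim},
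\[
m(s)\leq\kappa5^d|N|\leq K\kappa5^d(3/s)^\delta.
\]
A ball in $\ball(\origin,6)$ of diameter $x\leq4$ meets $C$ with probability at most $x$, and it is counted in $m(s)$ for all $s\in[x/8,x/4]$.
Since also $m(s)\leq n$, we get
$\mathbb{E}|A|\leq8\int_0^1m(s)\,ds\leq8K\kappa5^d3^\delta h$.
\end{proof}

By \eqref{eq:h} and the inequalities $\delta\leq2^\delta$ and $|\lambda^{1-\delta}-1|\leq\lambda|1-\delta|$, this implies the bounds stated in \cite[Theorem~1]{SS}, namely
\[
|A|=O\big(\kappa(5\lambda)^d6^\delta\big)\cdot
\left\{\begin{array}{ll}
\frac{\lambda}{1-\lambda^{1-\delta}}\,n^{1-1/\delta} & \text{ if } \delta>1\\[2pt]
\log n & \text{ if } \delta=1\\[2pt]
\frac1{\lambda^{1-\delta}-1} & \text{ if } \delta<1.
\end{array}\right.
\]

\section{Spanners and pathwidth}\label{sec:span}

A graph $G$ on $P$, with Euclidean edge lengths, is a \emph{$(1+\eps)$-spanner} if $d_G(x,y)\leq(1+\eps)\|x-y\|$ for all $x,y\in P$.
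The construction in \cite{SS} prunes a box-tree spanner.
Theorem~\ref{thm:dec} lets us prune the complete graph instead, as in \cite{AS}.

\begin{theorem}\label{thm:span}
Let $d\geq2$, $\delta\in(0,d]$ and $\eps\in(0,1]$ be fixed, and let $P$ be a set of $n$ points in $\R^d$ with $\dimF(P)=\delta$.
In polynomial time one can compute a $(1+\eps)$-spanner for $P$ with $O(n)$ edges and pathwidth $O(h\log n)$.
\end{theorem}

\begin{proof}
Let $\gamma=\eps/6$.
Partition the unit sphere into $q=O(1/\eps)^d$ classes of diameter at most $\gamma$, and color each arc by the class of its direction.
Start with $E=\emptyset$ and scan the pairs $\{x,y\}$ in order of length.
Reject a pair if for one of its two arcs, say $(x,y)$, the set $E$ already has an arc $(z,z')$ of the same color with $\|x-z\|<\gamma\|z-z'\|$.
Otherwise add both arcs to $E$.
By construction $E$ is $(q,\gamma)$-gapped, so the underlying graph $G$ has maximum degree at most $q$.

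We bound $d_G(x,y)$ by induction on $L=\|x-y\|$.
Only rejected pairs need an argument.
With $(z,z')$ as above and $\ell=\|z-z'\|\leq L$, we have $\|x-z\|<\gamma\ell<L$ and
\[
\|y-z'\|\leq\|x-z\|+\|(y-x)-(z'-z)\|\leq L-\ell+2\gamma\ell<L.
\]
Hence $d_G(x,y)\leq\ell+(1+\eps)(L-\ell+3\gamma\ell)\leq(1+\eps)L$, because $(1+\eps)(1-3\gamma)\geq1$.

Take the cut tree of Theorem~\ref{thm:dec} and order its leaves by visiting the larger child of each node first.
The points preceding a point $v$ form a union of nodes, one for each step to a second child on the path from the root to $v$.
Each such step at least halves the cell, so there are at most $\log_2n$ of them.
Thus at most $2dw\log_2n$ edges join the points preceding $v$ to the remaining points.
Let the bag of $v$ consist of $v$ and the endpoints of these edges that precede $v$.
In the leaf order, the bags form a path decomposition of width at most $2dw\log_2n=O(h\log n)$.
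\end{proof}

\end{document}
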